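# Affine lines in the complement of a smooth plane cubic: a short proof of Takahashi's counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the numbers of affine lines of degree $d=1,\dots,7$ in the complement of a smooth plane cubic, with point at infinity a given point of order $3d$, are $1,1,3,16,113,948,8974$. No assumption is needed for $d=7$. We also prove that the 16 quartics are nodal when the cubic is general.

## §0 Introduction

Rational curves having a single place on a smooth plane cubic $B$ are the logarithmic counterpart of rational curves on a K3 surface, and their numbers occur in local mirror symmetry ([T2]). They are called affine lines. Let $P\in B$ have order $3d$ with respect to some flex, and let $n_d$ be the length of the scheme of affine lines of degree $d$ through $P$. Takahashi ([T1]) found

$$n_1,\dots,n_7=1,\ 1,\ 3,\ 16,\ 113,\ 948,\ 8974,$$

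the last value under a transversality assumption. He also showed that the 16 quartics are distinct and nodal for a general $B$.

In this paper we prove these statements, with the values of $n_d$ established for every smooth $B$ and without assumption. As in [T1], the numerical input is a short list of ordinary Gromov–Witten invariants of blow-ups of the plane. No result of [T1] is used.

The main step of [T1] is to blow up a point $Q\in B$ and move it to $P$. The exceptional curve then splits off. This calls for a space of maps with reducible domains, proofs of its flatness and properness, a computation of its scheme structure at the reducible maps, and transversality hypotheses that are checked case by case or assumed. We keep the maps on the surface where $Q$ is *not* blown up. No domain degenerates, and all of this is replaced by the factorization of one function.

In §1 we define the schemes to be counted. In §2 we prove the basic relation (Theorem 2.1). It gives a closed formula (Corollary 2.2), and also Takahashi's relations [T1, Theorem 3.8] (Corollary 2.3). The cases $d\le4$ are treated in §3 and the cases $d=5,6,7$ in §4. All computations can be done by hand. We do not return to the supplementary results of [T1] on integral points, on contact at a flex, or on quartics with several branches at $P$.

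The degeneration $Q\to P$, the triple cover in §4, and the case $b=0$ of Lemma 1.3 are due to Takahashi. Placing the blown-up points on a cubic goes back to Kollár and Caporaso–Harris (see [GP]). Gathmann [Ga1] and McDuff–Siegel [MS] obtain relations for other tangency conditions by pushing points together, and [MS] inverts them to reach invariants of blow-ups, as we do. Our factorization is the divided difference familiar from multiple-point theory. The rigidity of a differential with one zero and given residues, which we reprove in §3, is known ([GT]).

The numbers $n_d$ are now known for all $d$ by Bousseau's theorem [Bo] together with Gathmann's mirror formula [Ga2]. That proof goes further than ours, but it needs a tropical correspondence theorem ([Gr]) and wall-crossing in the derived category. Classes of arithmetic genus at most 2 on del Pezzo surfaces are treated directly in [CGKT]. The recent preprint [Z] concerns a conjecture of the same four authors; I have not been able to compare its methods with those used here.

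## §1 A scheme of affine lines

We work over $\mathbb C$. Let $X$ be a smooth projective rational surface and $B$ a smooth anti-canonical divisor, so that $B$ is a curve of genus one. Let $\beta\neq0$ be a divisor class with $w=\beta\cdot B\ge0$. For $Q\in B$, we write $X_Q$ for the blow-up at $Q$ and $E$ for its exceptional curve. We identify $B$ with its proper transform.

Let $M(X,\beta)$ be the open subscheme of the projective scheme $\overline M_{0,0}(X,\beta)$ consisting of the maps $f:\mathbb P^1\to X$ that are birational onto their images. It is a fine moduli space. Let $R(\beta)\subset|\beta|$ be the set of divisors all of whose components are rational. This set is closed ([Ko, II.2]), and none of its members contains $B$.

**Definition 1.1.** Let $P\in B$ satisfy $\beta|_B\sim wP$. For $w>0$, let $M(X,\beta,P)$ be the scheme of pairs $(f,t)$, where $f\in M(X,\beta)$ and $t$ is a point of the domain, such that
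$$f^*B=wt,\qquad f(t)=P.$$
For $w=0$, let $M(X,\beta,P)=M(X,\beta)$. We denote the length of this scheme by $n(X,\beta,P)$.

An effective divisor $Z\sim\beta|_B$ on $B$ is *good* if every $C\in R(\beta)$ with $C|_B=Z$ is integral. The triple $(X,\beta,P)$ is *good* if $wP$ is good.

All conditions on maps are understood scheme-theoretically.

**Lemma 1.2.** *The map $M(X,\beta)\to\big|\,\beta|_B\,\big|$, $f\mapsto f(\mathbb P^1)|_B$, has finite fibers. The good divisors form an open set, over which this map is finite.*

*Proof.* Restriction to $B$ is a linear projection of $|\beta|$ whose center is disjoint from $R(\beta)$, so it is finite on $R(\beta)$. A birational map is determined by its image, and the first assertion follows.

The non-integral members of $R(\beta)$ form a closed set, and the good divisors are the complement of its image. A stable map with integral image cycle lies in $M(X,\beta)$. Hence $M(X,\beta)$ coincides with $\overline M_{0,0}(X,\beta)$ over the good divisors, and is proper there. ∎

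The next lemma is Abel's theorem in families.

**Lemma 1.3.** *Let $f:\mathcal C\to X$ be a family of maps in $M(X,\beta)$ over a scheme $T$. Suppose that $f^*B=(w-b)t+D$, where $t$ is a section, $D$ is a relative effective divisor of degree $b<w$, and $f|_D$ factors through a morphism $Q:T\to B$. Then the morphism $(w-b)f(t)+bQ:T\to\operatorname{Pic}B$ is constant, with value $\beta|_B$.*

*Proof.* The direct image of $\mathcal O_{\mathcal C}$ on $X\times T$ is flat over $T$, so it has a determinant ([KM]). Since $H^1(X,\mathcal O_X)=0$, this determinant is the pullback of $\mathcal O_X(\beta)$, locally on $T$.

The derived restriction of the same sheaf to $B\times T$ is the direct image of $\mathcal O_{f^*B}$. Locally on $T$, it is an iterated extension of $w-b$ copies of the structure sheaf of the graph of $f(t)$ and $b$ copies of that of the graph of $Q$. Taking determinants proves the lemma. ∎

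Take $b=0$. Multiplication by $w$ on $B$ is étale, so $f(t)=P$ is an open and closed condition on the scheme $\{f^*B=wt\}$. Thus $M(X,\beta,P)$ is the scheme $M_0$ of [T1, Definition 3.3], and $n_d=n(\mathbb P^2,dH,P)$, where $H$ is the class of a line.

## §2 Moving a multiple point to the point of contact

For $1\le b\le w$, let $V_b$ be the scheme of triples $(f,t,D)$, where $f\in M(X,\beta)$, $t$ is a point of the domain and $D$ is an effective divisor of degree $b$ on it, such that
$$t\le D,\qquad f^*B=(w-b)t+D,\qquad f(D)=P.$$
It is finite by Lemma 1.2. Let $v_b$ be its length.

**Theorem 2.1.** *Let $(X,\beta,P)$ be good, with $w>0$.*

(1) *We have $v_1=n(X,\beta,P)$ and $v_w=w\,n(X_P,\beta-wE,P)$.*

(2) *Let $1\le b<w$, and let $P'\ne Q$ be points of $B$ close to $P$ with $(w-b)P'+bQ\sim\beta|_B$. Then*
$$n(X_Q,\beta-bE,P')=v_b+v_{b+1}.$$

(3) *The triples on $X_P$ and $X_Q$ in (1) and (2) are good.*

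*Proof.* (1) By definition, $V_1=M(X,\beta,P)$. For $b=w$, we have $D\subset f^{-1}(P)\subset f^{-1}(B)=D$. By the universal property of the blow-up, the maps with $f^{-1}(P)=f^{-1}(B)$ are exactly the projections of the maps in $M(X_P,\beta-wE)$. The choice of $t\in D$ makes $V_w$ a finite flat cover of this scheme of degree $w$.

(2) Let $S\subset B\times B$ be the smooth curve of pairs $(P',Q)$ such that $(w-b)P'+bQ$ is a good divisor. Let $\mathcal M$ be the scheme of quadruples $(f,t,D,Q)$, with $Q\in B$ variable, such that
$$f^*B=(w-b)t+D,\qquad f(D)=Q,$$
and $f(\mathbb P^1)|_B$ is good. By Lemma 1.3, the pair $(f(t),Q)$ defines a morphism $\mathcal M\to S$. By Lemma 1.2, this morphism is finite.

It is also flat. Indeed, $\operatorname{Mor}(\mathbb P^1,X)$ is locally defined by $h^1(f^*T_X)$ equations in a smooth space of dimension $h^0(f^*T_X)$ ([Ko, I.2.16]), and $\chi(f^*T_X)=w+2$. The data $t,D,Q$ add $b+2$ parameters. The equality of divisors of degree $w$ imposes $w$ equations. Once these hold, $f|_D$ maps into the curve $B$, so $f(D)=Q$ imposes $b$ more. After division by $\operatorname{PGL}_2$, the expected dimension is
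$$(w+2)+(b+2)-w-b-3=1.$$
Since $\dim\mathcal M\le1$, the scheme $\mathcal M$ is Cohen–Macaulay of pure dimension one. Being finite over a smooth curve, it is flat.

Over a point of $S$ with $P'\ne Q$ we have $f^{-1}(Q)=D$. Lifting to $X_Q$ identifies the fiber with $M(X_Q,\beta-bE,P')$. It remains to find the length of the fiber over $(P,P)$.

Let $u$ be a function near $P$ on $X$ that restricts to a local coordinate on $B$. The tangent direction of $S$ at $(P,P)$ is $(b,b-w)$, so $u(P')-u(Q)$ is a local parameter of $S$ there. Let $A$ be the complete local ring of $\mathcal M$ at a point of the fiber. Choose a coordinate $z$ on the domain that is finite on $f^{-1}(P)$, and let $g\in A[z]$ be the monic equation of $D$. Since $f(D)=Q$, we can write
$$u(f(z))-u(Q)=g(z)h(z),$$
with $h$ regular near $f^{-1}(P)$. The fiber is therefore defined by $g(t)h(t)=0$. This element is not a zero divisor, so
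$$\operatorname{length}A/(g(t)h(t))=\operatorname{length}A/(g(t))+\operatorname{length}A/(h(t)).$$

The two subschemes on the right lie in the fiber, so $Q=P$ on both. The equation $g(t)=0$ says that $t\le D$, and defines $V_b$. The equation $h(t)=0$ says that $u\circ f-u(Q)$ vanishes on $t+D$. As $t+D\le f^*B$, this means that $f(t+D)=Q$. It thus defines $V_{b+1}$, with $t+D$ in place of $D$. Summing over the points of the fiber gives (2).

(3) Consider a divisor with rational components in the new class that cuts out $(w-b)P'$ on $B$, or cuts out $0$ when $b=w$. It does not pass through $E\cap B$, so it does not contain $E$. Its image in $X$ cuts out a good divisor and is therefore integral. Hence the divisor itself is integral. ∎

On a blow-up of the plane, write $(e;a)$ for the class $eH-\sum a_iE_i$. Its arithmetic genus is
$$p_a(e;a)=\binom{e-1}2-\sum\binom{a_i}2.$$
For $\sum a_i<3e$, let $N_e(a)$ be its genus zero Gromov–Witten invariant with $3e-1-\sum a_i$ point conditions. We use the following facts from [GP, §§1–3].

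- $N_e(a)$ is independent of the position of the blown-up points and of the order of the $a_i$.
- For $e>0$, it is unchanged when an entry $0$ or $1$ is deleted.
- If $\sum a_i=3e-1$ and $\overline M_{0,0}$ is finite and consists of maps without automorphisms, then $N_e(a)$ is the length of $\overline M_{0,0}$.

From now on, entries equal to $1$ are deleted before $N_e$ is evaluated.

**Corollary 2.2.** *Let $X$ be the blow-up of $\mathbb P^2$ at distinct points of $B\setminus\{P\}$, possibly none. Let $\beta=(e;a)$ with $e,w>0$, and let $(X,\beta,P)$ be good. Consider the sequences $\mathbf b=(b_1,\dots,b_k)$ of positive integers with sum $w$ and $p_a(e;a,\mathbf b)\ge0$. Assume that $(a,\mathbf b)$ has an entry $1$ for each of them. Then*
$$n(X,\beta,P)=\sum_{\mathbf b}(-1)^{w-k}\,\frac wk\,N_e(a,\mathbf b).$$

*Proof.* The alternating sum of the relations in Theorem 2.1 is
$$n(X,\beta,P)=\sum_{b=1}^{w-1}(-1)^{b-1}n(X_{Q_b},\beta-bE,P'_b)+(-1)^{w-1}w\,n(X_P,\beta-wE,P).$$
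Apply it repeatedly, until all classes have degree zero on $B$. We get
$$n(X,\beta,P)=\sum_{\mathbf b}(-1)^{w-k}\,b_k\,n_{\mathbf b},$$
where $n_{\mathbf b}$ is the number attached to a good triple of class $\gamma=(e;a,\mathbf b)$ on a blow-up at distinct points of $B$. If $p_a(\gamma)<0$, there is no integral curve in the class, and $n_{\mathbf b}=0$.

Otherwise $\gamma\cdot E_i=1$ for some $i$. Contract $E_i$ to a point $Q$ of a surface $X'$, and let $\gamma'$ be the image of $\gamma$. Then $\gamma'|_B\sim Q$. Every member of $R(\gamma')$ passes through $Q$, so it is the image of a member of $R(\gamma)$ and is integral. By Lemma 1.3,
$$\overline M_{0,0}(X',\gamma')=M(X',\gamma',Q).$$
The length of this finite scheme is $N_e(a,\mathbf b)$. It is also $n_{\mathbf b}$, by Theorem 2.1(1) with $w=1$.

Finally, $N_e(a,\mathbf b)$ is symmetric in $\mathbf b$, so $b_k$ may be replaced by its average $w/k$. ∎

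The next corollary is not needed for the counts. It shows where the hypotheses of [T1] come from. Put $n^{(b)}=n(X_P,\beta-bE,P)$.

**Corollary 2.3.** (1) *If $w>0$ and all curves of $M(X,\beta,P)$ are smooth at $P$, then $n(X,\beta,P)=n^{(1)}$.*

(2) *In Theorem 2.1(2), assume for $b<c\le w$ that the curves of $M(X_P,\beta-cE,P)$ are transversal to $E$ at $P$, and everywhere if $c=w$. Then*
$$n(X_Q,\beta-bE,P')=n^{(b)}+(1+b\,\delta_{w-b,1})\,n^{(b+1)}.$$

*Proof.* For $c<w$, lifting to $X_P$ identifies $M(X_P,\beta-cE,P)$ with the open subscheme of $V_c$ on which $f^{-1}(P)=D$. At any other point of $V_c$ we have $f^{-1}(P)=D+jt$ with $j\ge1$. Then the curve is singular at $P$, and it lifts to a curve of $M(X_P,\beta-(c+j)E,P)$ with $f^*E\ge2t$.

The hypotheses exclude such points for $c=1$ in (1), and for $c=b,b+1$ in (2). For these $c$ we get $v_c=n^{(c)}$ if $c<w$, while $v_w=w\,n^{(w)}$. Now apply Theorem 2.1, noting that the proof of its part (1) did not use goodness. ∎

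These are parts (1) and (3) of [T1, Theorem 3.8], whose part (2) is a change of notation. The triples in its part (3) are good. Indeed, the points there are general subject to one indivisible linear equivalence on $B$, and a component of a non-integral curve would give a smaller one.

We shall use the following values, which are given by the tables and the Cremona symmetry of [GP, §5]. Exponents denote repetition.

| invariant | values |
|---|---|
| $N_1,\ N_2,\ N_3,\ N_3(2)$ | $1,\ 1,\ 12,\ 1$ |
| $N_4(2^i)$, $0\le i\le3$ | $620,\ 96,\ 12,\ 1$ |
| $N_4(3),\ N_5(3^2)$ | $1,\ 0$ |
| $N_5(2^i)$, $2\le i\le5$ | $3510,\ 620,\ 96,\ 12$ |
| $N_5(3,2^i)$, $0\le i\le3$ | $640,\ 96,\ 12,\ 1$ |
| $N_6(2^i)$, $5\le i\le8$ | $16608,\ 3240,\ 576,\ 90$ |
| $N_6(3,2^i)$, $5\le i\le7$ | $96,\ 12,\ 1$ |

## §3 Case $d=1,2,3$ and $4$

From now on, $B=(F=0)$ is a smooth plane cubic and $P$ has order $3d$ with respect to a flex. A curve of degree $d'$ meeting $B$ only at $P$ gives $3d'P\sim d'H$, so $d$ divides $d'$. Hence $(\mathbb P^2,dH,P)$ is good.

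**Proposition 3.1.** *We have $n_1=n_2=1$, $n_3=3$ and $n_4=16$.*

*Proof.* A sequence $\mathbf b$ with sum $3d$ and no entry $1$ has $\sum\binom{b_j}2\ge3d/2>\binom{d-1}2$. So Corollary 2.2 applies. It gives $n_1=N_1$, $n_2=N_2$ and
$$n_3=N_3-9N_3(2)=3,$$
$$n_4=N_4-12N_4(2)+54N_4(2^2)-112N_4(2^3)+12N_4(3)=16.\qquad∎$$

For the next theorem, recall Rosenlicht's duality ([S, IV §3]). Let $\mathcal O$ be the analytic local ring of a reduced plane curve, $\tilde{\mathcal O}$ its normalization, and $\omega$ a generator of its dualizing module. Then the polar divisor of $\omega$ is defined by the conductor $\mathfrak c$, and
$$\mathcal O=\{g\in\tilde{\mathcal O}:\lambda(g\mathcal O)=0\},\qquad\text{where }\lambda(g)=\sum\operatorname{Res}(g\omega).$$

**Theorem 3.2.** *Let $B$ be general and $P$ of order $12$. Then there are exactly $16$ affine lines of degree $4$ through $P$, and all their singularities are nodes.*

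*Proof.* Let $C$ be such a quartic. It is smooth at $P$: a branch of multiplicity 2 or 3 having contact 12 with a smooth curve has at least four successive singular points, whereas $p_a(C)=3$. Parametrize $C$ by a triple $f(z)$ of polynomials of degree at most 4 with $F(f)=1$.

Since $\omega_C=\mathcal O_C(1)$, there is a rational form $\eta$ on $\mathbb P^1$ such that the sections of $\omega_C$ are the forms $\ell(f)\eta$ with $\ell$ linear. Its only zero is $\infty$, of order 4, and its poles are the points over the singularities of $C$.

Let $Q$ be a singular point, and take $\ell$ with $\ell(Q)\ne0$. Multiply $\ell(f)\eta$ by a local cube root of $F/\ell^3$. This gives a generator of $\omega_C$ at $Q$ that equals $\zeta_a\eta$ near each $a\in f^{-1}(Q)$, where $\zeta_a^3=1$. So the residues $r_a$ of $\eta$ satisfy
$$\sum_{a\in f^{-1}(Q)}\zeta_ar_a=0\quad\text{for each }Q,\qquad\qquad\sum_ar_a=0.$$

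These linear equations are independent. Otherwise $\zeta_a$ would depend only on $Q$, and $\eta$ would be a section of $\omega_C$. The corresponding line would have contact 4 with $C$ at $P$, hence with $B$, which is impossible. The space of solutions thus has dimension
$$\sum_Q\big(\#f^{-1}(Q)-1\big)-1.$$
We have $\#f^{-1}(Q)-1\le\delta_Q$, with equality only for a node, and $\sum\delta_Q=3$. So this dimension is at most one if $C$ is not nodal.

Suppose that non-nodal quartics occur for infinitely many values of $j(B)$. The pairs $(F,f)$ concerned form a constructible set. Hence there is a holomorphic family $(F_s,f_s)$ of them over a disc, with constant singularity types and non-constant $j(B_s)$. We show that the pointed curve $(C_s,P_s)$ is constant, passing to smaller discs when necessary.

By the dimension bound, we can rescale $\eta_s$ so that its residues are constant. Then $\partial_s\eta_s=d\varphi$ for a rational function $\varphi$ with $\varphi(\infty)=0$. The poles of $\varphi$ are no worse than those of $\eta_s$, and $\varphi$ vanishes to order at least 5 at $\infty$. Therefore $\xi=\varphi/\eta_s$ is a regular vector field vanishing at $\infty$, and $\partial_s\eta_s$ is the Lie derivative of $\eta_s$ along $\xi$. After an affine change of $z$ depending on $s$, the form $\eta_s$ is constant. So $\tilde{\mathcal O}$, $\mathfrak c$ and $\lambda$ are constant at each singular point. We check that the local ring $\mathcal O_s$ is constant too.

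At a double point $y^2=x^k$ we have $y\in\mathfrak c$, so $\mathcal O_s/\mathfrak c$ is spanned by the powers of one function $x_s$. Differentiating $\lambda(x_s^j)=0$ gives $\lambda(x_s^{j-1}\partial_sx_s)=0$ for all $j\ge1$. By duality, $\partial_sx_s\in\mathcal O_s$. The subspace $\mathcal O_s/\mathfrak c$ of $\tilde{\mathcal O}/\mathfrak c$ is thus stable under $\partial_s$, hence constant.

A triple point has $\delta=3$ and is resolved by one blow-up. If $\mathfrak m$ is its maximal ideal and $I=\mathfrak m\tilde{\mathcal O}$, then $\mathfrak c=I^2$ by adjunction, so $I$ is constant. The colengths of $\mathfrak m$ and $I$ in $\tilde{\mathcal O}$ are 4 and 3, and $\lambda(I)\ne0$. Hence $\mathfrak m=I\cap\ker\lambda$ is constant.

The pointed curves $(C_s,P_s)$ are therefore isomorphic. They are canonically embedded, so they are projectively equivalent. By Bézout's theorem, $B_s$ is the only cubic containing the divisor $12P_s$ of $C_s$. So $j(B_s)$ is constant, a contradiction.

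It remains to show that a nodal $C$ is a reduced point of $M(\mathbb P^2,4H,P)$. A tangent vector is represented by a section $\nu$ of $f^*T_{\mathbb P^2}$ such that $\nu(\infty)=0$ and $dy(\nu)$ vanishes to order at least 12 at $\infty$, where $y$ is a local equation of $B$. Let $\Omega$ be a rational 2-form with divisor $-B$. Then $\Omega(\nu,df)$ is a regular 1-form on $\mathbb P^1$, hence zero. Since $f$ is an immersion, $\nu$ comes from a vector field on $\mathbb P^1$ vanishing at $\infty$, and the tangent vector is zero. Proposition 3.1 now gives 16 distinct curves. ∎

## §4 Case $d=5,6$ and $7$

In the plane, the classes $(6;2^9)$ and $(7;3,2^9)$ violate the hypothesis of Corollary 2.2. Following [T1], we pass to the cubic surface $Y:x_3^3=F(x_0,x_1,x_2)$, which also keeps the numbers small.

Let $\pi:Y\to\mathbb P^2$ be the triple cover and $\sigma$ a generator of its Galois group. We identify $B$ with the plane section $x_3=0$. A class $\beta$ of degree $d$ on $Y$ satisfies
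$$(1+\sigma+\sigma^2)\beta=d\,\pi^*H=-dK_Y,$$
and hence $3\beta|_B\sim dH$. In particular, the lines of $Y$ meet $B$ in flexes, so $P$ lies on none of them.

**Lemma 4.1.** *The triples $(Y,\beta,P)$ with $\beta|_B\sim dP$ are good, and*
$$3n_d=\sum_{\beta|_B\sim dP}n(Y,\beta,P).$$

*Proof.* If $C|_B=dP$, then $\pi_*C$ cuts out $3dP$ and is integral. So $C$ is integral and maps birationally to the plane.

Conversely, a family of affine lines in the plane over an Artinian local ring is a triple $f$ of polynomials with $F(f)=c$, where $c$ is a unit of the ring. Its lifts to $Y$ are given by the three cube roots of $c$. They are pairwise non-isomorphic, since $f$ has no automorphisms. Thus $\coprod_\beta M(Y,\beta,P)$ is an étale triple cover of $M(\mathbb P^2,dH,P)$. ∎

Only nef classes with $p_a\ge0$ contribute. We list them up to the Weyl group $W=W(E_6)$, which has order $51840$ and acts simply transitively on the ordered sets of six disjoint lines ([D, Chapters 8 and 9]).

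The simple roots are $(1;1^3)$ and $E_i-E_{i+1}$ for $1\le i\le5$. Each orbit has a unique member that is non-negative on these roots, and its stabilizer is generated by the reflections in the simple roots orthogonal to it. The simple roots and the sixth exceptional curve form a basis of $\operatorname{Pic}Y$. The dual basis consists of
$$(1;1),\quad(1;),\quad(3;1^6),\quad(2;1^2),\quad(3;1^5),\quad(3;1^4),\quad(3;1^3),$$
of degrees $2,3,3,4,4,5,6$. The nef orbits of degree $d$ are therefore represented by the sums of these classes of total degree $d$. They appear in the Table below, except for $(3;3)$, which has $p_a<0$.

The class $(6;2^6)=-2K_Y$ restricts to $2H\not\sim6P$, so it does not occur in Lemma 4.1. Every other class in the Table has an entry $1$ or has $p_a=0$, so Corollary 2.2 applies to it. In particular, $m=n(Y,\beta,P)$ depends only on the orbit of $\beta$. Write $[\mathbf b]$ for $N_e(a,\mathbf b)$. In the ranges of genus that occur, the formula reads

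$$\begin{aligned}
d=5:\quad m&=[\ ]-5[2]+5[2^2],\\
d=6:\quad m&=[\ ]-6[2]+9[2^2]-2[2^3]+6[3],\\
d=7:\quad m&=[\ ]-7[2]+14[2^2]-7[2^3]+7[3]-21[3,2]+7[3,2^2],
\end{aligned}$$

where terms of negative genus are omitted. For example, $(6;2^5,1)$ gives
$$16608-7\cdot3240+14\cdot576-7\cdot90+7\cdot96-21\cdot12+7=1789.$$

**Table.**

| $d$ | class | $p_a$ | stabilizer | size of orbit | $m$ |
|---|---|---|---|---|---|
| 5 | $(2;1)$ | 0 | $A_4$ | 432 | 1 |
| | $(3;1^4)$ | 1 | $A_4A_1$ | 216 | 7 |
| | $(4;2,1^5)$ | 2 | $D_5$ | 27 | 41 |
| 6 | $(2;)$ | 0 | $A_5$ | 72 | 1 |
| | $(3;2,1)$ | 0 | $A_4$ | 432 | 1 |
| | $(3;1^3)$ | 1 | $A_2A_2A_1$ | 720 | 6 |
| | $(4;2,1^4)$ | 2 | $D_4$ | 270 | 33 |
| | $(4;1^6)$ | 3 | $A_5$ | 72 | 156 |
| | $(6;2^6)$ | 4 | $E_6$ | 1 | not needed |
| 7 | $(3;2)$ | 0 | $A_4$ | 432 | 1 |
| | $(3;1^2)$ | 1 | $A_3A_1$ | 1080 | 5 |
| | $(4;2,1^3)$ | 2 | $A_3A_1$ | 1080 | 26 |
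| | $(4;1^5)$ | 3 | $A_4$ | 432 | 116 |
| | $(5;3,1^5)$ | 3 | $D_5$ | 27 | 129 |
| | $(5;2^2,1^4)$ | 4 | $A_4A_1$ | 216 | 493 |
| | $(6;2^5,1)$ | 5 | $D_5$ | 27 | 1789 |

**Lemma 4.2.** (1) *For $d=5,7$, one ninth of the classes in each orbit restrict to $dP$. For $d=6$, one eighth of those not restricting to $2H$ do so.*

(2) *The classes of degree $6$ with $p_a\ge0$ that restrict to $2H$ are $-2K_Y$, $54$ classes in the orbit of $(4;2,1^4)$, and $72$ classes in the orbit of $(3;1^3)$.*

*Proof.* (1) As $F$ varies, monodromy acts on $\operatorname{Pic}Y$ through $W$, compatibly with restriction to $B$. It acts doubly transitively on the nine flexes ([H]). For $d=5,7$, the nine classes $L$ on $B$ with $3L\sim dH$ are the classes $dO$ with $O$ a flex. For $d=6$, the eight such classes other than $2H$ are the classes $5O+O'$ with $O\ne O'$ flexes. In each case monodromy permutes them transitively, and $dP$ is one of them.

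(2) The lattice $\Lambda=\operatorname{Pic}Y/\mathbb ZK_Y$ is the dual $E_6^*$ of the root lattice $K_Y^\perp$; we use the positive definite sign. Restriction maps $\Lambda$ to the group
$$\{L\in\operatorname{Pic}B:3L\in\mathbb ZH\}/\mathbb ZH,$$
which has order 27. This map is onto, since every flex lies on a line of $Y$. Its kernel contains $(1-\sigma)\Lambda$. As $1+\sigma+\sigma^2=0$ on $\Lambda$, the map $1-\sigma$ multiplies norms by 3, and its image has index 27. So the kernel equals $(1-\sigma)\Lambda$.

Classes $\beta$ of degree 6 correspond bijectively to vectors $\beta+2K_Y$ of the root lattice, and the norm of this vector is $8-2p_a(\beta)$. The classes in question therefore correspond to the vectors of $E_6^*$ of norm at most $8/3$. There are $1$, $54$ and $72$ of these, of norms $0$, $4/3$ and $2$, giving $p_a=4,2,1$. The root lattice has 270 vectors of norm 4 and 720 of norm 6, so the two orbits named contain all the classes with $p_a=2$ and $p_a=1$. For these counts of lattice vectors, see [CS, Chapter 4, §8.3]. ∎

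**Theorem 4.3.** *For every smooth cubic $B$ and every point $P$ of order $3d$, we have $n_5=113$, $n_6=948$ and $n_7=8974$.*

*Proof.* By Lemmas 4.1 and 4.2 and the Table,

$$\begin{aligned}
27\,n_5&=432+216\cdot7+27\cdot41=27\cdot113,\\
24\,n_6&=72+432+(720-72)\cdot6+(270-54)\cdot33+72\cdot156=24\cdot948,\\
27\,n_7&=432\,(1+116)+1080\,(5+26)+216\cdot493+27\,(129+1789)=27\cdot8974.\qquad∎
\end{aligned}$$
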